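\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Necessary and Sufficient Conditions for Lower Semicontinuity\\ and Compactness in Simplicial Hyperelasticity}
\author{Claude}
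\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize weak lower semicontinuity for the multipoint energies of simplicial hyperelasticity.
Evgrafov and Pedregal recently obtained two sufficient conditions, averaged convexity and fractional compactness.
We replace them by a single condition, which is also necessary: the energy must not be lowered by an admissible oscillation between two states.
The integrand may be any nonnegative normal integrand, with no growth restriction and with the value $+\infty$ allowed.

The admissible oscillations are determined by an explicit function, the vertex marginal of the interaction measure.
This holds for all absolutely continuous interaction measures and for the usual isotropic and discrete distributions of shapes, but fails for lacunary radial measures.
For isotropic power-law weights we identify the nonlocal space for all exponents.
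In the previously described saturation regime it contains only affine maps.

As a consequence, we find the exact threshold for existence without convexity.
Every coercive energy has a minimizer if and only if the vertex marginal is infinite almost everywhere outside the Dirichlet region.
\end{abstract}

%=====================================================
\section{Introduction and motivation}
\label{sec:intro}

In bond-based peridynamics~\cite{Silling} the stored energy is an integral over pairs of material points.
Continuum-kinematics-inspired peridynamics~\cite{Javili} adds interactions within triangles and tetrahedra.
Building on~\cite{Ped24}, Evgrafov and Pedregal~\cite{EP} placed these models in a common variational framework, called simplicial hyperelasticity, and proved existence of minimizers under two different sets of sufficient conditions.
Our aim is to find the conditions that are necessary as well as sufficient.

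Let $\O\subset\R^N$ be bounded and open, let $1\le m\le N$, and let $1\le p<\infty$.
A configuration $\sx=(x_0,\dots,x_m)\in\O^{m+1}$ has the edge matrix $H=[h_1,\dots,h_m]$, where $h_i=x_i-x_0$.
The simplicial gradient of $u:\O\to\R^d$ is
\[
 Du(x_0;H)=[u(x_1)-u(x_0),\dots,u(x_m)-u(x_0)]\,H^\dagger\in\R^{d\times N},
\]
with $H^\dagger$ the Moore--Penrose inverse. The energies of interest are
\begin{equation}\label{eq:energy}
 E(u)=\int_{\O^{m+1}}W\bigl(x_0,H,u(x_0),Du(x_0;H)\bigr)\dd\sx
 =\int_{\O^{m+1}}w\bigl(\sx,u(x_0),\dots,u(x_m)\bigr)\dd\sx .
\end{equation}
Throughout, $w:\O^{m+1}\times(\R^d)^{m+1}\to[0,+\infty]$ is a normal integrand.
After a change on a null set of configurations, $w$ is Borel and $w(\sx,\cdot)$ is lower semicontinuous for every $\sx$.
The energy is minimized in a nonlocal space whose seminorm is the $L^p$-norm of $Du$ with respect to an interaction measure $\Lambda$.

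The first existence result of~\cite{EP} rests on particle-wise averaged convexity.
This condition requires convexity in each particle value after the other $m$ values have been replaced by $m$ arbitrary functions and integrated out \cite[Definition~5.1 and Theorem~5.2]{EP}.
The second result needs no convexity, but assumes that the edge marginals of $\Lambda$ dominate a fractional kernel \cite[Theorem~4.8 and Corollary~5.12]{EP}.

More is known for double integrals on $L^p$, that is, for $m=1$.
For continuous integrands independent of position, Pedregal~\cite{Ped97} characterized weak lower semicontinuity by a family of Jensen-type inequalities, later shown to be equivalent to separate convexity~\cite{BP,Munoz}.
Position-dependent integrands were treated by Elbau~\cite{Elbau} and by Bellido and Mora-Corral~\cite{BMC} under continuity and growth assumptions; the latter paper also gives a relaxation by Young measures.
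Indicator functionals of compact sets behave differently, as shown by Kreisbeck, Ritorto, and Zappale~\cite{KZ20,KZ21,KRZ}.
Concerning compactness, Jarohs and Weth~\cite{JW} proved that a translation-invariant quadratic two-point energy gives a locally compact embedding exactly when its kernel is not integrable.

We make three contributions.

First, we introduce the \emph{vertex marginal} $K:\O\to[0,+\infty]$ of $\Lambda$, which measures the cost of moving one particle while the others stay fixed.
For a large class of interaction measures, called nonresonant below, $K$ determines exactly which Young measures are generated by weakly convergent sequences.
We also identify the spaces with isotropic power-law weights (Theorem~\ref{thm:spaces}).
If shapes are distributed by surface measure and $m\ge2$, the space reduces to the affine maps as soon as $p\ge N-m+1$.
For tetrahedra in three dimensions, nearly flat shapes must therefore be suppressed, and we find the precise rate.

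Second, we prove our main result, Theorem~\ref{thm:main}.
For nonresonant $\Lambda$, the energy is sequentially weakly lower semicontinuous on the nonlocal space if and only if
\begin{equation}\label{eq:two-state}
 E(u)\le 2^{-(m+1)}\sum_{\alpha\in\{-1,1\}^{m+1}}\int_{\O^{m+1}}
 w\bigl(\sx,u(x_0)+\alpha_0\phi(x_0),\dots,u(x_m)+\alpha_m\phi(x_m)\bigr)\dd\sx
\end{equation}
for every $u$ in that space and every $\phi$ with $\int_\O(1+K)|\phi|^p\dd x<\infty$.
Here and below $\infty\cdot0=0$.
Averaged convexity implies~\eqref{eq:two-state}, while the fractional hypothesis of~\cite{EP} forces $\phi=0$.
Both mechanisms of~\cite{EP} are thus special cases.
Nothing beyond normality and nonnegativity is assumed of $w$; in this generality the characterization appears to be new even for double integrals on $L^p$.
When $E$ is finite, \eqref{eq:two-state} is equivalent to convexity of a one-particle potential on $\{K<\infty\}$ (Theorem~\ref{thm:pointwise}).

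Third, we show that all coercive energies have minimizers if and only if $K=\infty$ almost everywhere outside the Dirichlet region (Theorem~\ref{thm:existence}).
This includes borderline weights for which no fractional embedding holds.

Section~\ref{sec:spaces} treats the nonlocal spaces.
Section~\ref{sec:existence} contains the results on relaxation, lower semicontinuity, and existence.
Section~\ref{sec:conclusion} shows that nonresonance cannot be omitted.

%=====================================================
\section{Weighted nonlocal spaces and vertex marginals}
\label{sec:spaces}

\subsection{Definitions and elementary estimates}

\paragraph{Interaction measures.}
All matrix norms are Frobenius norms.
Write $H=rS$, with $r=|H|$ and $S=[S_1,\dots,S_m]\in\mathbb S^{Nm-1}$, and set $S_0=0$ and $x_k=x+rS_k$.
Let $\nu$ be a locally finite Borel measure on $(0,\infty)$, and let $\mu$ be a Borel probability measure on $\mathbb S^{Nm-1}$.
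We consider
\[
 \mathrm d\Lambda=\rho(x,S,r)\dd x\dd\mu(S)\dd\nu(r),
\]
where $\rho$ is a Borel function with values in $[0,\infty)$ that vanishes unless $x_0,\dots,x_m\in\O$.
Put
\[
 [u]^p=\int|Du(x;rS)|^p\dd\Lambda,\qquad
 X=\{u\in L^p(\O;\R^d):[u]<\infty\},\qquad \|u\|_X^p=\|u\|_{L^p}^p+[u]^p .
\]
We call $\Lambda$ \emph{homogeneous} if $\rho=1$ whenever all vertices lie in $\O$.
In that case $X$ is the space $NW^{1,p}_{\nu,\mu}(\O;\R^d)$ of~\cite{EP}.
General $\rho$ allows inhomogeneous materials, and $\rho=0$ gives $X=L^p(\O;\R^d)$.

If $u_j\to u$ almost everywhere, then $Du_j\to Du$ $\Lambda$-almost everywhere by Fubini's theorem.
As in \cite[Proposition~4.1 and Corollary~4.2]{EP}, it follows that $X$ is a Banach space, reflexive for $p>1$.

\paragraph{Edge and vertex marginals.}
The total edge marginal $\kappa_x$ is the sum over $i=1,\dots,m$ of the images of $\rho(x,\cdot)\,\mu\otimes\nu$ under $(S,r)\mapsto rS_i$.
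If $H$ has rank $m$, then $Du(x;H)h_i=u(x+h_i)-u(x)$.
When $\mu$ is concentrated on such shapes, this gives the comparison of \cite[Proposition~4.3]{EP}:
\begin{equation}\label{eq:edge}
 \int_\O\int_{\R^N}\frac{|u(x+h)-u(x)|^p}{|h|^p}\dd\kappa_x(h)\dd x\le m[u]^p .
\end{equation}
This inequality does not see the large gradients produced by flat simplices. To retain them, we write
\begin{equation}\label{eq:xi}
 Du(x_0;H)=\sum_{k=0}^m u(x_k)\otimes\xi_k(H),\qquad
 \xi_i=(H^\dagger)^\top e_i\quad(1\le i\le m),\qquad \xi_0=-\sum_{i=1}^m\xi_i .
\end{equation}
For a nondegenerate simplex, $|\xi_k|^{-1}$ is the distance from $x_k$ to the affine hull of the other vertices.
The \emph{vertex marginal} is
\begin{equation}\label{eq:K}
 K=\sum_{k=0}^mK_k,\qquad
 K_k(z)=\iint|\xi_k(rS)|^p\rho(z-rS_k,S,r)\dd\mu(S)\dd\nu(r).
\end{equation}
Thus $\int f(x_k)|\xi_k|^p\dd\Lambda=\int_\O fK_k\dd z$ for all Borel $f\ge0$.

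\begin{lemma}\label{lem:K}
Every measurable $\phi:\O\to\R^d$ satisfies
\begin{equation}\label{eq:upperK}
 [\phi]^p\le(m+1)^{p-1}\int_\O K|\phi|^p\dd x .
\end{equation}
Suppose that $\Lambda$ is homogeneous, and let
\begin{equation}\label{eq:Theta}
 \Theta=\int_{(0,1)}r^{-p}\dd\nu(r)+\int|S^\dagger|^p\dd\mu(S).
\end{equation}
If $\Theta<\infty$, then $K$ is bounded and $X=L^p(\O;\R^d)$.
If $\Theta=\infty$ and $\nu((0,t))>0$ for every $t>0$, then $K\equiv\infty$.
\end{lemma}
\begin{proof}
Inequality~\eqref{eq:upperK} follows from~\eqref{eq:xi}.
Next, $\sum_k|\xi_k(rS)|^p$ is comparable to $r^{-p}|S^\dagger|^p$, and $S^\dagger\neq0$.
A simplex with a vertex at $z\in\O$ has all its vertices in $\O$ if $2r<\dist(z,\partial\O)$, and only if $r\le\sqrt m\operatorname{diam}\O$.
Inserting these two ranges of $r$ in~\eqref{eq:K} proves the remaining claims.
\end{proof}

\subsection{Control of oscillations}

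We now prove a converse of~\eqref{eq:upperK} for the oscillating part of a sequence.
For this we must exclude interaction measures that fail to detect oscillations at special frequencies.

\begin{definition}[Nonresonance]\label{def:nonres}
The measure $\Lambda$ is \emph{nonresonant} if at least one of the following conditions holds.
\begin{enumerate}
\item[\rm(R1)] For all $k\ne l$ in $\{0,\dots,m\}$ and all $R>1$, the image of $\mu\otimes\nu|_{[1/R,R]}$ under $(S,r)\mapsto r(S_l-S_k)$ has a Fourier transform vanishing at infinity.
\item[\rm(R2)] The function $K$ is essentially bounded.
\item[\rm(R3)] The measure $\Lambda$ is homogeneous, and $\nu$ is absolutely continuous with $\int_{(0,1)}r^{-p}\dd\nu=\infty$.
Moreover, $\mu$-almost every $S$ has rank $m$, and no hyperplane contains $\operatorname{range}S$ for $\mu$-almost every $S$.
\item[\rm(R4)] $\mu$-almost every $S$ has rank $m$, and there is a Borel function $q$ with values in $[0,\infty)$ such that $\mathrm d\kappa_x(h)\ge q(x,h)\dd h$ and $\int|h|^{-p}q(x,h)\dd h=\infty$ for almost every $x\in\O$.
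\end{enumerate}
\end{definition}

\paragraph{Examples.}
By the Riemann--Lebesgue lemma, (R1) holds whenever $\nu$ and $\mu$ have densities with respect to Lebesgue and surface measure.
Since $\rho$ is arbitrary, this covers every weight on $\O^{m+1}$.
Condition (R1) also holds for arbitrary $\nu$ if $N\ge2$ and $\mu$ is a rotation-invariant measure on shapes of rank $m$.
Indeed, the images are then mixtures of uniform measures on spheres.
In the homogeneous case, finitely many shapes of rank $m$ whose edges span $\R^N$, together with any absolutely continuous $\nu$, satisfy (R2) or (R3).

Finally, the hypothesis of \cite[Theorem~4.8]{EP} is (R4) with $q=c|h|^{p-N-sp}$ near $h=0$.
Under (R4) we have $K=\infty$ almost everywhere, because $\xi_0\cdot h_i=-1$ implies $|\xi_0|\ge|h_i|^{-1}$.

\begin{lemma}\label{lem:decor}
Let $\pi$ be a finite measure and $h$ a measurable map into $\R^N$, such that the Fourier transform of $h_\#\pi$ vanishes at infinity.
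Let $f_j,g_j$ be uniformly bounded Borel functions on $\R^N$ vanishing outside $\O$, with $f_j\overset{*}{\rightharpoonup}0$.
Then, for every $b\in L^1(\mathrm dz\otimes\pi)$,
\[
 \iint b(z,\omega)f_j(z)g_j(z+h(\omega))\dd z\dd\pi(\omega)\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
By density and linearity we may take $b=b_1(z)b_2(\omega)$ with bounded factors, and absorb $b_1$ into $f_j$.
The measure $\kappa=h_\#(b_2\pi)$ has a density with respect to $h_\#\pi$.
Approximating this density in $L^1(h_\#\pi)$ by trigonometric polynomials shows that $\hat\kappa$ vanishes at infinity.
By Plancherel's theorem, the integral is bounded in modulus by $C\int|\hat f_j||\hat g_j||\hat\kappa|\dd\zeta$.
Frequencies outside a large ball contribute little, uniformly in $j$.
Inside the ball, $\hat f_j\to0$ pointwise and boundedly.
\end{proof}

A \emph{kernel} is a measurable family $\lambda=(\lambda_x)_{x\in\O}$ of probability measures on $\R^d$.
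We use the basic properties of Young measures as given in \cite[Chapter~8]{FL}.
The next proof averages over a finite part of the interaction measure, an idea used for two-point energies in~\cite{JW}.

\begin{theorem}[Oscillation estimate]\label{thm:osc}
Let $\Lambda$ be nonresonant. Let $(u_j)$ be bounded in $X$ and generate the Young measure $\lambda$, with barycenter $u$. Then
\begin{equation}\label{eq:osc}
 \int_\O(1+K(x))\int_{\R^d}|y-u(x)|^p\dd\lambda_x(y)\dd x<\infty .
\end{equation}
In particular, $u_j\to u$ in measure on $\{K=\infty\}$.
\end{theorem}
\begin{proof}
The bound in $L^p$ gives~\eqref{eq:osc} with $1$ in place of $1+K$. This settles case (R2).

\medskip\noindent{\bfseries Case (R1).}
Let $L=\sup_j[u_j]$.
By Chacon's biting lemma~\cite{BM}, after passing to a subsequence there are nonincreasing Borel sets $Z_R$, $R\in\mathbb N$, such that $|Z_R|\to0$ and $(u_j)$ is equi-integrable on each $\O\setminus Z_R$.
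For $p>1$ one may take $Z_R=\emptyset$.

Let $\Lambda_R$ be the restriction of $\Lambda$ to the configurations with $1/R\le r\le R$, $\rho\le R$, $\max_l|\xi_l|\le R$, and no vertex in $Z_R$.
Fix $k$, and define $K_{k,R}$ from $\Lambda_R$ as in~\eqref{eq:K}.
This function is bounded, vanishes on $Z_R$, and increases almost everywhere to $K_k$.

Take $\theta\in C_c(\R^d\setminus\{0\};[0,1])$, and put
\[
 \gamma(z)=\theta(z)|z|^{p-2}z,\qquad
 g(x,y)=\gamma(y-u(x))-\int\gamma(y'-u(x))\dd\lambda_x(y'),\qquad f_j(x)=g(x,u_j(x)).
\]
The functions $f_j$ are uniformly bounded, and $f_j\overset{*}{\rightharpoonup}0$.
Let $n_k=|\xi_k|^{p-2}\xi_k$, with $n_k=0$ if $\xi_k=0$. By~\eqref{eq:xi},
\begin{equation}\label{eq:test}
 \int f_j(x_k)\cdot(Du_j\,n_k)\dd\Lambda_R
 =\int_\O K_{k,R}\,f_j\cdot u_j\dd x
 +\sum_{l\ne k}\int(\xi_l\cdot n_k)\,f_j(x_k)\cdot u_j(x_l)\dd\Lambda_R .
\end{equation}
Each term of the last sum tends to zero.
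Indeed, by equi-integrability, the part where $|u_j(x_l)|>M$ is uniformly small for large $M$.
Lemma~\ref{lem:decor} applies to the remaining part, with $z=x_k$ and $h=r(S_l-S_k)$.
The first term on the right of~\eqref{eq:test} converges to
\[
 J=\int_\O K_{k,R}\int\theta(y-u(x))\,|y-u(x)|^p\dd\lambda_x(y)\dd x<\infty .
\]

If $p=1$, the left-hand side of~\eqref{eq:test} is at most $2L$.
If $p>1$, it is at most $L(\int K_{k,R}|f_j|^{p'}\dd x)^{1/p'}$, where $p'=p/(p-1)$.
Since $|\gamma(z)|^{p'}\le\theta(z)|z|^p$, and subtracting the mean at most doubles an $L^{p'}(\lambda_x)$-norm, the limit of this bound is at most $2LJ^{1/p'}$.
In both cases $J\le(2L)^p$.
Letting $\theta\uparrow1$ and $R\to\infty$, and summing over $k$, we obtain~\eqref{eq:osc}.

\medskip\noindent{\bfseries Case (R4).}
By~\eqref{eq:edge}, the sequence is bounded in the two-point space with interaction measure $q(x,h)\dd x\dd h$.
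This measure satisfies (R1), and its vertex marginal is infinite almost everywhere.
By the previous case, $\lambda_x$ is a Dirac mass for almost every $x$.

\medskip\noindent{\bfseries Case (R3).}
Let $g:\R^d\to[-1,1]$ be Lipschitz, let $\psi\in C_c^1(\O)$, and extend $f_j=\psi\,g(u_j)$ by zero.
We show that $(f_j)$ is precompact in $L^2(\R^N)$.
As $g$ and $\psi$ are arbitrary, this again forces $\lambda_x$ to be a Dirac mass almost everywhere.

Let $0<2\varepsilon<\dist(\operatorname{spt}\psi,\partial\O)$, and choose $\varepsilon'>0$ with $Q=\int_{(\varepsilon',\varepsilon)}r^{-p}\dd\nu\ge\varepsilon^{-p}$.
Let $\kappa$ be the average over $i=1,\dots,m$ of the images of $\mu\otimes Q^{-1}r^{-p}\nu|_{(\varepsilon',\varepsilon)}$ under $(S,r)\mapsto rS_i$.
It is a probability measure. For $r<\varepsilon$ and $S$ of rank $m$,
\[
 \|f_j(\cdot+rS_i)-f_j\|_{L^1}\le C\varepsilon+C\int_{\operatorname{spt}\psi}r\,|Du_j(x;rS)|\dd x .
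\]
H\"older's inequality gives $\int\|f_j(\cdot+h)-f_j\|_{L^1}\dd\kappa(h)\le C\varepsilon+CQ^{-1/p}[u_j]\le C\varepsilon$.
Since the $f_j$ are uniformly bounded, Plancherel's theorem yields
\begin{equation}\label{eq:symbol}
 \int_{\R^N}(1-\operatorname{Re}\hat\kappa)|\hat f_j|^2\dd\zeta\le C\varepsilon ,
\end{equation}
with $C$ independent of $j$ and $\varepsilon$.

The function $e\mapsto m^{-1}\sum_i\mu\{S:S_i\cdot e=0\}$ is upper semicontinuous and less than one on the unit sphere.
Its maximum $\theta_0$ is therefore less than one.
If $|\zeta|\to\infty$ and $\zeta/|\zeta|\to e$, the Riemann--Lebesgue lemma in $r$ shows that edges with $S_i\cdot e\ne0$ do not contribute to $\hat\kappa(\zeta)$ in the limit.
Hence $\limsup_{|\zeta|\to\infty}|\hat\kappa(\zeta)|\le\theta_0$.

By~\eqref{eq:symbol}, the integral of $|\hat f_j|^2$ outside a ball depending only on $\varepsilon$ is at most $2C\varepsilon/(1-\theta_0)$.
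The $f_j$ have a common compact support, so precompactness follows.
\end{proof}

\subsection{Identification of the spaces with power-law weights}

In this subsection $\Lambda$ is homogeneous, $a>0$, $\beta\ge0$, $\delta>0$, and
\begin{equation}\label{eq:power}
 \mathrm d\nu=\eta(r)\frac{\mathrm dr}{r},\qquad
 c\,r^a\chi_{(0,\delta)}(r)\le\eta(r)\le Cr^a,\qquad
 \mathrm d\mu=c_\beta\det(S^\top S)^\beta\dd\sigma ,
\end{equation}
where $\sigma$ is surface measure and the constants are positive.
Equivalently, $\mathrm d\Lambda=\varrho(H)\dd\sx$ on $\O^{m+1}$, with
\[
 \varrho(H)=c_\beta\,\eta(|H|)\,|H|^{-Nm-2m\beta}\det(H^\top H)^\beta .
\]
We assume that $\O$ is connected and satisfies the thickness condition of~\cite{EP},
\begin{equation}\label{eq:thick}
 |(\O-x)\cap(B_{2t}\setminus B_t)|\ge c_\O t^N\qquad\text{for all }x\in\O,\ 0<t<\delta_\O ,
\end{equation}
which holds in Lipschitz domains.
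Set $p_*=N-m+1+2\beta$ if $m\ge2$, and $p_*=\infty$ if $m=1$.

\begin{theorem}[Power-law weights]\label{thm:spaces}
Under these assumptions, the following statements hold.
\begin{enumerate}
\item If $p\ge p_*$, then $X$ is the space of affine maps.
\item If $p<p_*$ and $a>p$, then $X=L^p(\O;\R^d)$.
\item If $p<p_*$ and $a\le p$, then, for all $u\in L^p(\O;\R^d)$,
\begin{equation}\label{eq:equiv}
 \|u\|_X^p\asymp\|u\|_{L^p}^p+\int_\O\int_\O\frac{|u(x)-u(x')|^p}{|x-x'|^{N+p-a}}\dd x\dd x' .
\end{equation}
In particular, $X=W^{1-a/p,p}(\O;\R^d)$ if $a<p<p_*$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $H$ of rank $m$, let $d_i$ be the distance from $h_i$ to the span of $h_1,\dots,h_{i-1}$.
Then $\det(H^\top H)=d_1^2\cdots d_m^2$ and $|\xi_m|=d_m^{-1}$.

\medskip\noindent{\bfseries Case $p\ge p_*$.}
Here $m\ge2$.
Affine maps belong to $X$, since their simplicial gradients are bounded and $\Lambda$ is finite.
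For the converse we use mollification, as in the criteria for constancy in~\cite{Brezis}.
Let $u\in X$, and let $B\Subset\O$ be a ball of diameter less than $\delta/\sqrt m$.
By Jensen's inequality and translation invariance, every sufficiently fine mollification $v$ of $u$ satisfies
\begin{equation}\label{eq:moll}
 \int_{B^{m+1}}|Dv|^p\varrho(H)\dd\sx\le[u]^p .
\end{equation}

Suppose that $v$ is not affine on $B$.
Then there are distinct $\bar x_0,\bar x_1\in B$ whose midpoint $\bar x_m$ satisfies $2v(\bar x_m)\ne v(\bar x_0)+v(\bar x_1)$.
Complete $\bar x_0,\bar x_1$ to affinely independent points $\bar x_0,\dots,\bar x_{m-1}\in B$.
For $\sx$ near $\bar\sx$, let $P$ be the affine hull of $x_0,\dots,x_{m-1}$.
Let $A:P\to\R^d$ be the affine interpolant of $v$ at these points, and let $x_m'$ be the orthogonal projection of $x_m$ onto $P$.

By continuity, $|v(x_m)-A(x_m')|\ge c>0$ near $\bar\sx$.
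If $x_m\notin P$, then $Dv\,(x_m-x_m')=v(x_m)-A(x_m')$. Therefore
\[
 |Dv|^p\varrho(H)\ge c\,\dist(x_m,P)^{2\beta-p}
\]
almost everywhere on a set $U\times B'$, where $B'$ is an open ball about $\bar x_m$ and $U$ is a neighbourhood of $(\bar x_0,\dots,\bar x_{m-1})$.
Shrink $U$ so that $P$ always meets $B'$.
The codimension of $P$ is $N-m+1\le p-2\beta$, so the integral over $x_m\in B'$ diverges.
This contradicts~\eqref{eq:moll}.
Hence $v$ is affine on $B$, and so is $u$.
By connectedness, $u$ is affine on $\O$.

\medskip\noindent{\bfseries Case $p<p_*$.}
We first note that
\begin{equation}\label{eq:moment}
 \int|S^\dagger|^p\dd\mu<\infty .
\end{equation}
This is clear for $m=1$.
For $m\ge2$, homogeneity and symmetry in the columns bound the integral by a multiple of $\int_{1<|H|<2}d_m^{2\beta-p}\dd H$.
The latter is finite because $p-2\beta<N-m+1$.
Assertion~2 now follows from Lemma~\ref{lem:K}.

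Let $a\le p$, and put $\omega(h)=\int_{\O\cap(\O-h)}|u(x+h)-u(x)|^p\dd x$. Then
\[
 [u]^p\le C\sum_{i=1}^m\int|S^\dagger|^p\int_0^\infty\omega(rS_i)\,r^{a-p-1}\dd r\dd\mu(S).
\]
Both $\mu$ and $|S^\dagger|$ are invariant under $S\mapsto QS$ for orthogonal $Q$.
Averaging over $Q$ replaces the inner integral by a constant multiple of $|S_i|^{p-a}\int_{\R^N}\omega(h)|h|^{a-p-N}\dd h$.
Since $|S_i|\le1$, \eqref{eq:moment} gives the upper bound in~\eqref{eq:equiv}.

For the lower bound we adapt \cite[Lemma~4.4]{EP}, discarding flat simplices.
Let $x\in\O$ and $h_1\in\O-x$, with $0<t=|h_1|<t_*=\min\{\delta/(2\sqrt m),\delta_\O\}$.
The $\varepsilon t$-neighbourhood of a proper subspace meets $B_{2t}$ in a set of measure at most $C\varepsilon t^N$.
Fix $\varepsilon$ with $C\varepsilon\le c_\O/2$.
By~\eqref{eq:thick}, we may choose $h_2,\dots,h_m$ successively in $(\O-x)\cap B_{2t}$, each in a set of measure at least $c_\O t^N/2$, so that $d_i\ge\varepsilon t$.
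For these choices $\varrho(H)\ge ct^{a-Nm}$. Consequently,
\begin{equation}\label{eq:marginal}
 \mathrm d\kappa_x(h)\ge c\,|h|^{a-N}\chi_{(\O-x)\cap B_{t_*}}(h)\dd h .
\end{equation}
By~\eqref{eq:edge}, $[u]^p$ controls the pairs with $|x-x'|<t_*$ in~\eqref{eq:equiv}.
The remaining pairs are controlled by $\|u\|^p_{L^p}$.
\end{proof}

\begin{remark}[The saturation regime]
Let $\beta=0$ and $m\ge2$.
For the weights~\eqref{eq:power}, the embeddings into $W^{1-N/p,p}$, $p>N$, in \cite[Corollaries~4.10 and~4.11]{EP} concern a finite-dimensional space.
If $m=N$, then $X$ consists of affine maps for every $p\ge1$; this includes the unweighted case $\eta(r)=r^{Nm}$.
The determinant weights suggested in~\cite{EP} remove this degeneracy for $m=N$ exactly when $\beta>(p-1)/2$.
\end{remark}

%=====================================================
\section{Lower semicontinuity and existence of solutions}
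\label{sec:existence}

Let $\O_D\subset\O$ be a Borel set, possibly empty, and let $u_D\in X$. Define
\[
 \cA=\{u\in X:u=u_D\text{ a.e.\ on }\O_D\},\qquad
 \O_0=\{x\in\O\setminus\O_D:K(x)<\infty\}.
\]
The space of admissible amplitudes is the weighted Lebesgue space
\[
 \cO=\Bigl\{\phi:\O\to\R^d\ :\ \phi=0\text{ a.e.\ outside }\O_0,\ \int_{\O_0}(1+K)|\phi|^p\dd x<\infty\Bigr\}.
\]
By~\eqref{eq:upperK}, $\cO$ embeds continuously into $X$, and $\cA+\cO=\cA$.
We always work with Borel representatives.

\subsection{Recovery sequences without growth conditions}

For a kernel $\lambda$, set
\[
 \cE(\lambda)=\int_{\O^{m+1}}\int_{(\R^d)^{m+1}}w(\sx,\sy)\prod_{k=0}^m\mathrm d\lambda_{x_k}(y_k)\dd\sx .
\]
If $(u_j)$ generates $\lambda$, then $(u_j(x_0),\dots,u_j(x_m))$ generates $\lambda_{x_0}\otimes\dots\otimes\lambda_{x_m}$, as one sees by testing with products \cite[Proposition~2.3]{Ped97}.
The Young measure lower bound for nonnegative normal integrands therefore gives
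\begin{equation}\label{eq:lower}
 \cE(\lambda)\le\liminf_{j\to\infty}E(u_j).
\end{equation}

The difficulty is to attain this bound.
The values of a measurable function at very close points are necessarily correlated, and $w$ may be arbitrarily singular at such configurations.
The next lemma resolves this by letting the correlations build up slowly, over infinitely many scales.
It is a multipoint, approximate form of the elimination of randomization of Dvoretzky, Wald, and Wolfowitz~\cite{DWW}.
We write $\tau(\sx)=(\tau(x_0),\dots,\tau(x_m))$.

\begin{lemma}[Derandomization]\label{lem:derand}
Let $(T,\pi)$ be a standard Borel probability space.
Let $f_1,f_2,\dots$ be extended-real Borel functions on $\O^{m+1}\times T^{m+1}$, integrable with respect to $\mathrm d\sx\otimes\pi^{\otimes(m+1)}$.
Then there are Borel maps $\tau_j:\O\to T$ such that, for each $i$, the function $f_i(\sx,\tau_j(\sx))$ is integrable for large $j$, and
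\[
 \int_{\O^{m+1}}f_i(\sx,\tau_j(\sx))\dd\sx\longrightarrow
 \int_{\O^{m+1}}\int_{T^{m+1}}f_i(\sx,\st)\dd\pi^{\otimes(m+1)}(\st)\dd\sx .
\]
\end{lemma}
\begin{proof}
Since $\pi$ is a Borel image of Lebesgue measure, we may assume that $T=[0,1]$ with Lebesgue measure.
It suffices to treat finitely many functions $f_1,\dots,f_I$ with an arbitrarily small error.
Fix $\varepsilon>0$, and put $n=m+1$, $F=\sum_{i\le I}|f_i|$, and $s(\sx)=\min_{k\ne l}|x_k-x_l|$.
Choose $M$ with $\int_{\{F>M\}}F\le\varepsilon$, and let $f_i'=f_i\chi_{\{F\le M\}}$.
Then choose $\ell_1>\ell_2>\dots$ tending to zero such that
\begin{gather}
 \int_{\{s\le\ell_q\}}\int_{T^n}F\dd\st\dd\sx\le2^{-q(n+1)}\varepsilon\qquad\text{for all }q\ge1,\label{eq:scales}\\
 M^2\,\Bigl|\Bigl\{(\sx,\sx')\in\O^n\times\O^n:\min_{k,l}|x_k-x_l'|\le\ell_1\Bigr\}\Bigr|\le\varepsilon^2.\label{eq:variance}
\end{gather}

For each $q$, partition $\O$ into finitely many Borel cells of diameter at most $\ell_q$.
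Assign independent fair bits in $\{0,1\}$ to all cells of all levels.
Let $b_q(x)$ be the bit of the level-$q$ cell containing $x$, and define the random Borel map
\[
 \tau(x)=\sum_{q\ge1}2^{-q}b_q(x).
\]
Suppose that $s(\sx)>\ell_{q+1}$ for some $q\ge0$.
Then the vertices lie in distinct cells at every level beyond $q$.
Conditionally on the first $q$ levels, $\tau(\sx)$ is uniformly distributed on a cube of side $2^{-q}$.
Its law is therefore at most $2^{qn}$ times Lebesgue measure on $T^n$, and it equals Lebesgue measure if $q=0$.

Splitting $\{0<s\le\ell_1\}$ into the sets $\{\ell_{q+1}<s\le\ell_q\}$ and using~\eqref{eq:scales}, we obtain
\[
 \mathbb E\int_{\{s\le\ell_1\}}F(\sx,\tau(\sx))\dd\sx\le\sum_{q\ge1}2^{-q}\varepsilon=\varepsilon .
\]
By the choice of $M$, we also have $\mathbb E\int_{\{s>\ell_1\}}|f_i-f_i'|(\sx,\tau(\sx))\dd\sx\le\varepsilon$.

It remains to consider $Y_i=\int_{\{s>\ell_1\}}f_i'(\sx,\tau(\sx))\dd\sx$.
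Its mean differs from $\iint f_i$ by at most $2\varepsilon$.
The vectors $\tau(\sx)$ and $\tau(\sx')$ are independent for $(\sx,\sx')$ outside the set in~\eqref{eq:variance}.
Hence the variance of $Y_i$ is at most $\varepsilon^2$. Altogether,
\[
 \mathbb E\sum_{i\le I}\Bigl|\int_{\O^n}f_i(\sx,\tau(\sx))\dd\sx-\iint f_i\Bigr|\le5I\varepsilon ,
\]
and some realization of $\tau$ has total error at most $5I\varepsilon$.
\end{proof}

Functions of a single pair $(x,t)$ may be included among the $f_i$, by regarding them as functions of $(x_0,t_0)$.

For $u\in\cA$, let $\cY(u)$ be the set of kernels with barycenter $u$ that satisfy~\eqref{eq:osc} and equal $\delta_{u(x)}$ for almost every $x\notin\O_0$.
As in~\cite{EP}, we represent kernels by the randomization lemma \cite[Lemma~4.22]{Kallenberg}.
It provides a Borel map $V:\O\times[0,1]\to\R^d$ such that $V(x,\cdot)$ has law $\lambda_x$ for almost every $x$. Then
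\begin{equation}\label{eq:V}
 \cE(\lambda)=\int_{\O^{m+1}}\int_{[0,1]^{m+1}}w\bigl(\sx,V(x_0,t_0),\dots,V(x_m,t_m)\bigr)\dd\st\dd\sx .
\end{equation}
If $\lambda\in\cY(u)$, we take $V(x,t)=u(x)$ for $x\notin\O_0$.
The function $\Psi=(1+K)^{1/p}(V-u)$ then belongs to $L^p(\O\times[0,1];\R^d)$ and has mean zero in $t$.

\begin{proposition}[Young measures and relaxation]\label{prop:recovery}
Let $u\in\cA$ and $\lambda\in\cY(u)$.
There are $\phi_j\rightharpoonup0$ in $\cO$ such that $(u+\phi_j)$ generates $\lambda$ and $E(u+\phi_j)\to\cE(\lambda)$.

If $\Lambda$ is nonresonant, then $\cY(u)$ is exactly the set of Young measures generated by sequences in $\cA$ converging weakly to $u$ in $X$, and
\begin{equation}\label{eq:relax}
 \inf\Bigl\{\liminf_{j\to\infty}E(u_j):u_j\in\cA,\ u_j\rightharpoonup u\text{ in }X\Bigr\}
 =\inf_{\lambda\in\cY(u)}\cE(\lambda).
\end{equation}
\end{proposition}
\begin{proof}
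Apply Lemma~\ref{lem:derand} with $T=[0,1]$ to the following functions:
\begin{itemize}
\item $(|\Psi|^p-i)_+$, for $i=0,1,\dots$;
\item $\chi_Q(x)g(V)$ and the components of $\chi_Q(x)\Psi$, for all dyadic cubes $Q$ and all $g$ in a countable dense subset of $C_0(\R^d)$;
\item the integrand in~\eqref{eq:V}, if $\cE(\lambda)<\infty$.
\end{itemize}
Discard finitely many terms and put $\phi_j(x)=V(x,\tau_j(x))-u(x)$.
The first family shows that $(1+K)|\phi_j|^p$ is equi-integrable.
The second then shows that $(1+K)^{1/p}\phi_j\rightharpoonup0$ in $L^p$, also for $p=1$, and that $(u+\phi_j)$ generates $\lambda$.
The energies converge by the third item if $\cE(\lambda)<\infty$, and by~\eqref{eq:lower} otherwise.
The remaining assertions follow from Theorem~\ref{thm:osc} and~\eqref{eq:lower}.
\end{proof}

\subsection{Characterization of weak lower semicontinuity}

\begin{definition}[Two-state convexity]
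The energy $E$ is \emph{two-state convex on $\cA$} if~\eqref{eq:two-state} holds for all $u\in\cA$ and all $\phi\in\cO$.
\end{definition}

Write $\langle u^1,\dots,u^M\rangle$ for the kernel $x\mapsto M^{-1}\sum_i\delta_{u^i(x)}$.
Then~\eqref{eq:two-state} reads $E(u)\le\cE(\langle u+\phi,u-\phi\rangle)$.
For a Borel map $\tau:\O\to\{1,\dots,M\}$, let $u^\tau(x)=u^{\tau(x)}(x)$.
If all $u^i$ belong to $u+\cO$, then so does $u^\tau$.

The following inequality is a multipoint, position-dependent version of the condition in~\cite{Ped97}.
We show that its first instance implies all the others.

\begin{lemma}[Merging of states]\label{lem:merge}
Let $E$ be two-state convex on $\cA$, let $u\in\cA$, and let $u^1,\dots,u^{2M}\in u+\cO$.
With $v^i=(u^{2i-1}+u^{2i})/2$, we have
\[
 \cE(\langle v^1,\dots,v^M\rangle)\le\cE(\langle u^1,\dots,u^{2M}\rangle).
\]
\end{lemma}
\begin{proof}
Assume that the right-hand side is finite.
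Let $\phi^i=(u^{2i}-u^{2i-1})/2$, and give $T=\{1,\dots,M\}$ the uniform measure. For $L>0$, put
\[
 f_1(\sx,\st)=\min\bigl\{L,\,w\bigl(\sx,(v^{t_k}(x_k))_k\bigr)\bigr\},\qquad
 f_2(\sx,\st)=2^{-(m+1)}\sum_{\alpha}w\bigl(\sx,(v^{t_k}(x_k)+\alpha_k\phi^{t_k}(x_k))_k\bigr).
\]
The integral of $f_2$ is $\cE(\langle u^1,\dots,u^{2M}\rangle)$.
For every Borel $\tau:\O\to T$, inequality~\eqref{eq:two-state} for $v^\tau\in\cA$ and $\phi^\tau\in\cO$ gives
$\int f_1(\sx,\tau(\sx))\dd\sx\le\int f_2(\sx,\tau(\sx))\dd\sx$.
By Lemma~\ref{lem:derand}, $\iint f_1\le\iint f_2$. Now let $L\to\infty$.
\end{proof}

\begin{theorem}[Weak lower semicontinuity]\label{thm:main}
Let $1\le p<\infty$, let $\Lambda$ be nonresonant, and let $w$ be a nonnegative normal integrand.
The following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] $E$ is sequentially lower semicontinuous on $\cA$ for the weak topology of $X$.
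\item[\rm(b)] $E(u)\le\cE(\lambda)$ for all $u\in\cA$ and $\lambda\in\cY(u)$.
\item[\rm(c)] $E$ is two-state convex on $\cA$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statements (a) and (b) are equivalent by~\eqref{eq:relax}.
Statement (b) implies (c), since $\langle u+\phi,u-\phi\rangle\in\cY(u)$ for $\phi\in\cO$.

Assume (c). Let $u\in\cA$ and $\lambda\in\cY(u)$ with $\cE(\lambda)<\infty$, and let $V$ and $\Psi$ be as above.
Let $M$ be a power of two, and take $T=[0,1]^M$ with Lebesgue measure and points $t=(t^1,\dots,t^M)$. Consider
\begin{gather*}
 f_1(\sx,\st)=M^{-(m+1)}\sum_{i_0,\dots,i_m=1}^M w\bigl(\sx,V(x_0,t_0^{i_0}),\dots,V(x_m,t_m^{i_m})\bigr),\\
 f_2(x,t)=\Bigl|\frac1M\sum_{i=1}^MV(x,t^i)-u(x)\Bigr|,\qquad
 f_3(x,t)=\sum_{i=1}^M|\Psi(x,t^i)|^p .
\end{gather*}
By~\eqref{eq:V}, the integral of $f_1$ is $\cE(\lambda)$.
The integral $\varepsilon_M$ of $f_2$ over $\O\times T$ tends to zero as $M\to\infty$, by the law of large numbers in $L^1$ and dominated convergence in $x$.
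The function $f_3$ is integrable.

Lemma~\ref{lem:derand} therefore provides $\tau=(\tau^1,\dots,\tau^M)$ such that the functions $u^i(x)=V(x,\tau^i(x))$ belong to $u+\cO$ and satisfy
\[
 \cE(\langle u^1,\dots,u^M\rangle)\le\cE(\lambda)+\frac1M,\qquad
 \|z_M-u\|_{L^1}\le\varepsilon_M+\frac1M,\qquad\text{where } z_M=\frac1M\sum_{i=1}^Mu^i .
\]
Repeated use of Lemma~\ref{lem:merge} gives $E(z_M)\le\cE(\langle u^1,\dots,u^M\rangle)$.
A subsequence of $(z_M)$ converges to $u$ almost everywhere.
Fatou's lemma now yields $E(u)\le\cE(\lambda)$.
\end{proof}

Particle-wise averaged convexity implies~\eqref{eq:two-state} for all $u,\phi\in L^p$: one replaces $u$ by $u\pm\phi$ in one argument at a time.
The case $\rho=0$, $\O_D=\emptyset$ of Theorem~\ref{thm:main} thus contains \cite[Theorem~5.2]{EP}.

\subsection{A pointwise criterion for finite energies}

For a kernel $\lambda$, define the one-particle potential
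\[
 \Phi_\lambda(x,y)=\sum_{k=0}^m\int_{\O^m}\int_{(\R^d)^m}w(\sx,\sy)\big|_{x_k=x,\;y_k=y}\prod_{i\ne k}\mathrm d\lambda_{x_i}(y_i)\dd x_i ,
\]
and write $\Phi_u$ if $\lambda_x=\delta_{u(x)}$.
This is a Borel function, lower semicontinuous in $y$ by Fatou's lemma.
It differs in two ways from the averages in \cite[Definition~5.1]{EP}.
The contributions of all vertices are added, and the other particles all follow the same function $u$.

For $m=1$, the next lemma corresponds to the integrability result in \cite[Section~3]{Elbau}.

\begin{lemma}\label{lem:baire}
Suppose that $E<\infty$ on $\cA$.
Then $\cE(\langle u^1,\dots,u^M\rangle)<\infty$ for all $u\in\cA$ and $u^1,\dots,u^M\in u+\cO$.
\end{lemma}
\begin{proof}
The Borel maps $\tau:\O\to\{1,\dots,M\}$, modulo null sets, form a complete metric space with distance $|\{\tau\ne\tau'\}|$.
The function $\tau\mapsto E(u^\tau)$ is finite, and it is lower semicontinuous by Fatou's lemma.
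By Baire's theorem, it is bounded by some $C$ on a ball of radius $\varepsilon>0$ about some $\tau_*$.

Put $u^0=u^{\tau_*}$, and choose $s\in(0,1)$ with $s|\O|<\varepsilon$.
Give $T=\{0,1,\dots,M\}$ the weights $1-s,s/M,\dots,s/M$.
Apply Lemma~\ref{lem:derand} to $\chi_{\{t_0\ne0\}}$ and to $f=\min\{L,w(\sx,(u^{t_k}(x_k))_k)\}$.
For large $j$ we have $|\{\tau_j\ne0\}|<\varepsilon$, and hence $E(u^{\tau_j})\le C$.
Thus $\iint f\le C$. Letting $L\to\infty$ gives $s^{m+1}\cE(\langle u^1,\dots,u^M\rangle)\le C$.
\end{proof}

\begin{theorem}[Convexity of the one-particle potential]\label{thm:pointwise}
In addition to the assumptions of Theorem~\ref{thm:main}, suppose that $E<\infty$ on $\cA$.
Then {\rm(a)--(c)} are equivalent to:
\begin{enumerate}
\item[\rm(d)] for every $u\in\cA$ and almost every $x\in\O_0$, the function $\Phi_u(x,\cdot)$ is convex on $\R^d$.
\end{enumerate}
\end{theorem}
\begin{proof}
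Let $u\in\cA$, let $\lambda=\langle u^1,\dots,u^M\rangle$ with $u^i\in u+\cO$, and put $\lambda^s=(1-s)\delta_u+s\lambda$.
By Lemma~\ref{lem:baire}, applied to $u,u^1,\dots,u^M$, all mixed integrals of these functions are finite.
Hence $\cE(\lambda^s)$ is a polynomial in $s\in[0,1]$, and
\begin{equation}\label{eq:derivative}
 \frac{\mathrm d}{\mathrm ds}\cE(\lambda^s)
 =\int_\O\Bigl(\frac1M\sum_{i=1}^M\Phi_{\lambda^s}(x,u^i(x))-\Phi_{\lambda^s}(x,u(x))\Bigr)\dd x .
\end{equation}

\emph{Suppose that (d) holds.}
Take $\lambda=\langle u+\phi,u-\phi\rangle$ with $\phi\in\cO$, and fix $s$.
Give $T=\{0,1,-1\}$ the weights $1-s,s/2,s/2$.
Lemma~\ref{lem:derand} provides $v_j=u+\tau_j\phi\in\cA$ such that
\[
 \int_\O\Phi_{v_j}(x,z(x))\dd x\longrightarrow\int_\O\Phi_{\lambda^s}(x,z(x))\dd x
 \qquad\text{for }z\in\{u,u+\phi,u-\phi\}.
\]
Each $\Phi_{v_j}(x,\cdot)$ is convex for almost every $x$ with $\phi(x)\ne0$.
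The derivative~\eqref{eq:derivative} is therefore nonnegative, and $E(u)=\cE(\lambda^0)\le\cE(\lambda^1)$.
This is (c).

\emph{Suppose that (c) holds and (d) fails for some $u$.}
A lower semicontinuous midpoint convex function is convex.
Thus, for all $x$ in a subset of $\O_0$ of positive measure, there are $\phi_1(x),\phi_2(x)\in\R^d$ with
\begin{equation}\label{eq:bad}
 \Phi_u\Bigl(x,u+\frac{\phi_1+\phi_2}2\Bigr)>\frac12\Phi_u(x,u+\phi_1)+\frac12\Phi_u(x,u+\phi_2).
\end{equation}
This is a Borel condition on $(x,\phi_1,\phi_2)$.
By the Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris}, a Borel subset of a product of Euclidean spaces has a Lebesgue measurable selection over its projection.
We may therefore take $\phi_1,\phi_2$ measurable.
Restrict them to a subset of positive measure on which $K$, $\phi_1$, and $\phi_2$ are bounded, and extend them by zero.
Then $\phi_1,\phi_2\in\cO$.

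Apply Lemma~\ref{lem:merge} to the $2M$ functions $u+\phi_1,u+\phi_2,u,\dots,u$. For $s=1/M$ it gives
\[
 \cE\bigl((1-s)\delta_u+s\delta_{u+(\phi_1+\phi_2)/2}\bigr)
 \le\cE\bigl((1-s)\delta_u+s\langle u+\phi_1,u+\phi_2\rangle\bigr).
\]
Both sides are polynomials in $s$ that agree at $s=0$.
Their derivatives at $s=0$ therefore satisfy the same inequality.
By~\eqref{eq:derivative}, this contradicts~\eqref{eq:bad}.
\end{proof}

\begin{remark}[Comparison of the convexity conditions]
In the following examples $d=1$ and $\cA=X=L^p(\O)$.
Each integrand can be written in the first form in~\eqref{eq:energy}, since $u(x_i)=u(x_0)+Du\,h_i$ almost everywhere.
\begin{enumerate}
\item \emph{Particle-wise averaged convexity is not necessary, even for symmetric continuous integrands.}
Let $m=2$, $p=4$, and
\[
 w=y_0y_1y_2(y_0+y_1+y_2)+\sum_{k=0}^2\max\{1,y_k^4\},
\]
which is nonnegative by Young's inequality.
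Up to an affine function of $y$, the potential $\Phi_u(x,y)$ equals $3(\int_\O u)^2y^2+3|\O|^2\max\{1,y^4\}$.
Hence $E$ is weakly lower semicontinuous.
However, $w(y,1,-1)=3-y^2$ for $|y|\le1$, so the condition of~\cite{EP} fails for the constant functions $1$ and $-1$.

\item \emph{Without finiteness, (d) is not sufficient.}
Let $m=2$. Put $w=+\infty$ if at least two of the $y_k$ lie in $(-1,1)$, and $w=0$ otherwise.
Every $\Phi_u$ is identically $0$ or identically $+\infty$.
But $E$ is the indicator of $\{|u|\ge1\text{ a.e.}\}$, which is not sequentially weakly closed.

\item \emph{Without finiteness, (d) is not necessary.}
This is the diagonalization effect of~\cite{KZ20}.
Let $m=1$, with $w=0$ on $\{(0,0),(0,1),(1,0)\}$ and $w=+\infty$ elsewhere.
Then $E$ is the indicator of $\{0\}$, while $\Phi_0(x,\cdot)$ is finite exactly on $\{0,1\}$.
\end{enumerate}
\end{remark}

\subsection{Existence with and without convexity}

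We call $E$ \emph{coercive} if it is finite at some point of $\cA$ and its sublevel sets in $\cA$ are bounded in $X$.
Sufficient conditions are given in \cite[Proposition~5.6]{EP}.

\begin{corollary}[Existence under two-state convexity]
Let $1<p<\infty$ and let $\Lambda$ be nonresonant.
If $E$ is coercive and two-state convex on $\cA$, then it attains its infimum on $\cA$.
\end{corollary}
\begin{proof}
The space $X$ is reflexive and $\cA$ is a closed affine subspace.
A minimizing sequence therefore has a subsequence converging weakly in $\cA$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{theorem}[Existence without convexity]\label{thm:existence}
Let $1\le p<\infty$ and let $\Lambda$ be nonresonant. The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] $K=\infty$ almost everywhere in $\O\setminus\O_D$.
\item[\rm(ii)] Every bounded sequence in $\cA$ has a subsequence converging almost everywhere.
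\item[\rm(iii)] Every energy with a nonnegative normal integrand is sequentially weakly lower semicontinuous on $\cA$.
\item[\rm(iv)] Every coercive energy with a nonnegative normal integrand attains its infimum on $\cA$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:osc} shows that (i) implies (ii).

Assume (ii), and let a bounded sequence $(u_j)\subset\cA$ converge to $u$ almost everywhere.
Fatou's lemma, applied to the norm and to the energy, gives $u\in\cA$ and $E(u)\le\liminf_jE(u_j)$.
If the sequence also converges weakly, its weak limit is $u$.
This proves (iii) and (iv).

Suppose that (i) fails.
Choose a Borel set $A\subset\O_0$ of positive measure on which $K$ is bounded.
With $z_k=y_k-u_D(x_k)$ and $\Pi(z)=z/\max\{1,|z|\}$, define
\[
 w(\sx,\sy)=(1+K(x_0))\bigl||z_0|-\chi_A(x_0)\bigr|^p+1+e^{-|x_0-x_1|^2}\,\Pi(z_0)\cdot\Pi(z_1).
\]
This is a nonnegative normal integrand.
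If $K$ is bounded, it is even continuous in $\sy$ and has $p$-growth.
A bound on $E(u)$ bounds $u-u_D$ in $\cO$, so $E$ is coercive.

The Gaussian kernel is strictly positive definite. Hence $E(u)\ge|\O|^{m+1}$.
Equality would require both $|u-u_D|=\chi_A$ and $\Pi(u-u_D)=0$ almost everywhere, which is impossible.

On the other hand, let $e$ be a unit vector, and let $\alpha_j:\O\to\{-1,1\}$ converge weakly-$*$ to zero.
Then $\phi_j=\alpha_j\chi_Ae\rightharpoonup0$ in $\cO$, and $E(u_D+\phi_j)\to|\O|^{m+1}$.
Both (iii) and (iv) therefore fail.
\end{proof}

\begin{corollary}[Radial and shape weights]\label{cor:threshold}
Let $\Lambda$ be homogeneous and nonresonant.
Suppose that $\nu((0,t))>0$ for every $t>0$ and that $|\O\setminus\O_D|>0$.
Then the statements of Theorem~\ref{thm:existence} hold if and only if
\[
 \int_{(0,1)}r^{-p}\dd\nu(r)=\infty\qquad\text{or}\qquad\int|S^\dagger|^p\dd\mu(S)=\infty .
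\]
Otherwise $X=L^p(\O;\R^d)$.
In the setting of Theorem~\ref{thm:spaces} with $p<p_*$, they hold if and only if $a\le p$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:existence} with Lemma~\ref{lem:K} and~\eqref{eq:moment}.
\end{proof}

In the power-law setting with $a\le p<p_*$ and $|\O_D|>0$, estimate~\eqref{eq:marginal} gives $\mathrm d\kappa_x\ge c|h|^p\dd h$ on $(\O-x)\cap B_{t_*}$.
This is the hypothesis of the Poincar\'e inequality and the coercivity result in \cite[Propositions~4.5 and~5.6]{EP}.
Thus every energy satisfying $E(u)\ge c[u]^p-C$ and having a competitor of finite energy has a minimizer.

The endpoint $a=p$ cannot be reached by fractional compactness.
Indeed, by~\eqref{eq:equiv}, a plane wave of frequency $j$ then has norm $O((\log j)^{1/p})$, so $X$ embeds in no $W^{s,p}$ with $s>0$.

%=====================================================
\section{Concluding remarks and resonant interactions}
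\label{sec:conclusion}

The vertex marginal divides the body into two regions.
Where it is infinite, oscillations are impossible and no convexity is needed.
Where it is finite, every oscillation of finite weighted amplitude occurs, and lower semicontinuity is decided by oscillations between two states.

Nonresonance was used only through Theorem~\ref{thm:osc}.
In particular, two-state convexity is necessary for every interaction measure.
It is not always sufficient. Let $N=m=d=1$, $\O=(0,1)$, $\O_D=\emptyset$, and $p>1$, and take the homogeneous measure with
\[
 \mu=\delta_1,\qquad \nu=\sum_{i\ge1}2^{-ip}\delta_{2^{-i}} .
\]
By Lemma~\ref{lem:K}, $K\equiv\infty$, so every energy is two-state convex.
The functions $u_j(x)=\sin(2\pi2^jx)$ are invariant under the shifts by $2^{-i}$ with $i\le j$. Therefore
\[
 [u_j]^p\le\sum_{i>j}(2\pi2^{j-i})^p\le(2\pi)^p ,
\]
and $u_j\rightharpoonup0$ in $X$.
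For $w=(1-|y_0|)_+$ we have $E(u_j)=1-2/\pi<E(0)$.
Hence Theorems~\ref{thm:main} and~\ref{thm:existence} do not extend to all radial measures.

We have not found a replacement for $K$ in such resonant cases.
Nor have we characterized lower semicontinuity when the energy itself is integrated against a singular interaction measure, since the product structure behind~\eqref{eq:lower} may then fail.
For those energies, the proof of Theorem~\ref{thm:existence} still gives lower semicontinuity, and existence under coercivity, whenever $\Lambda$ is nonresonant and $K=\infty$ almost everywhere.

\begin{thebibliography}{99}
\bibitem{BM} J.~M. Ball and F.~Murat, Remarks on Chacon's biting lemma, \emph{Proc. Amer. Math. Soc.} 107 (1989), 655--663.
\bibitem{BMC} J.~C. Bellido and C.~Mora-Corral, Lower semicontinuity and relaxation via Young measures for nonlocal variational problems and applications to peridynamics, \emph{SIAM J. Math. Anal.} 50 (2018), 779--809.
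\bibitem{BP} J.~Bevan and P.~Pedregal, A necessary and sufficient condition for the weak lower semicontinuity of one-dimensional non-local variational integrals, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 136 (2006), 701--708.
\bibitem{Brezis} H.~Brezis, How to recognize constant functions. Connections with Sobolev spaces, \emph{Russian Math. Surveys} 57 (2002), 693--708.
\bibitem{DWW} A.~Dvoretzky, A.~Wald, and J.~Wolfowitz, Elimination of randomization in certain statistical decision procedures and zero-sum two-person games, \emph{Ann. Math. Statist.} 22 (1951), 1--21.
\bibitem{Elbau} P.~Elbau, Sequential lower semi-continuity of non-local functionals, arXiv:1104.2686 (2011).
\bibitem{EP} A.~Evgrafov and P.~Pedregal, From continuum-kinematics-inspired peridynamics to simplicial hyperelasticity, arXiv:2611.06242 (2026).
\bibitem{FL} I.~Fonseca and G.~Leoni, \emph{Modern Methods in the Calculus of Variations: $L^p$ Spaces}, Springer, 2007.
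\bibitem{JW} S.~Jarohs and T.~Weth, Local compactness and nonvanishing for weakly singular nonlocal quadratic forms, \emph{Nonlinear Anal.} 193 (2020); arXiv:1811.12850.
\bibitem{Javili} A.~Javili, A.~T. McBride, and P.~Steinmann, Continuum-kinematics-inspired peridynamics. Mechanical problems, \emph{J. Mech. Phys. Solids} 131 (2019), 125--146.
\bibitem{Kallenberg} O.~Kallenberg, \emph{Foundations of Modern Probability}, 3rd ed., Springer, 2021.
\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{KRZ} C.~Kreisbeck, A.~Ritorto, and E.~Zappale, Cartesian convexity as the key notion in the variational existence theory for nonlocal supremal functionals, \emph{Nonlinear Anal.} 225 (2022).
\bibitem{KZ20} C.~Kreisbeck and E.~Zappale, Lower semicontinuity and relaxation of nonlocal $L^\infty$-functionals, \emph{Calc. Var. Partial Differential Equations} 59 (2020), Paper 138.
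\bibitem{KZ21} C.~Kreisbeck and E.~Zappale, Loss of double-integral character during relaxation, \emph{SIAM J. Math. Anal.} 53 (2021); arXiv:1907.13180.
\bibitem{Munoz} J.~Mu\~noz, Characterisation of the weak lower semicontinuity for a type of nonlocal integral functional: the $n$-dimensional scalar case, \emph{J. Math. Anal. Appl.} 360 (2009), 495--502.
\bibitem{Ped97} P.~Pedregal, Nonlocal variational principles, \emph{Nonlinear Anal.} 29 (1997), 1379--1392.
\bibitem{Ped24} P.~Pedregal, On a special class of non-local variational problems, \emph{Rev. Mat. Complut.} 37 (2024).
\bibitem{Silling} S.~A. Silling, Reformulation of elasticity theory for discontinuities and long-range forces, \emph{J. Mech. Phys. Solids} 48 (2000), 175--209.
\end{thebibliography}

\end{document}
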